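# Charged scalar fields on Reissner–Nordström spacetimes: mode stability and integrated energy estimates without loss for all $|Q|\le M$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove mode stability in the closed upper half-plane for the conformally covariant charged scalar field equation on every Reissner–Nordström(–de Sitter) black hole, for every non-zero scalar field charge. This settles a problem left open by Gajic and makes his integrated energy estimates and late-time asymptotics unconditional. On Reissner–Nordström we also prove energy boundedness and integrated energy decay with no loss of weights. These estimates hold for all weights $1<p<2$, uniformly in $|Q|\le M$. We determine exactly for which of these weights a square-integrable inhomogeneity can be included without loss.

## 1. Introduction

Decay results for waves on black holes usually start from an estimate of the schematic form

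$$\sup_{\tau\ge0}E(\tau)+\int_0^\infty(\text{weighted energy at time }\tau)\,d\tau\lesssim E(0)+(\text{norm of the inhomogeneity})^2. \tag{1.1}$$

The obstacles to (1.1) are trapping, superradiance, and the absence of a red-shift at an extremal horizon and at null infinity. All of them occur for the charged scalar field equation

$$g^{\alpha\beta}D_\alpha D_\beta\phi-\tfrac23\Lambda\phi=G,\qquad D=\nabla-i\mathfrak qA, \tag{1.2}$$

on the Reissner–Nordström(–de Sitter) family with parameters $(M,Q,\Lambda)$. Set

$$q=\mathfrak qQ,\qquad \beta_\ell=\sqrt{(2\ell+1)^2-4q^2}.$$

Gajic [G1, Theorem 3.1] proved the first estimate of type (1.1) for large $q$. It uses energies $E_p$ whose radial derivative carries the weight $(r/\Omega)^p$, where $\Omega^2=-g_{tt}$. For angular frequencies $\ge\ell$ and $1<p<\min\{2,1+\operatorname{Re}\beta_\ell\}+\epsilon$, it bounds $\sup E_{p-2\epsilon}$ and a corresponding spacetime integral by $E_p(0)$ and a weighted $L^2$ norm of $G$. The result has two restrictions.

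**(A)** It is unconditional only if $1-|Q|/M\ll1$ or $|q|\ll1$. Otherwise it assumes mode stability on the real axis, which is posed as an open problem in [G1, Remark 1.4] and [G2, §1.1.7].

**(B)** The loss $\epsilon>0$ is removed only for $|q|<\frac14(2\ell+1)$ and $p<1+\sqrt{1-16q^2/(2\ell+1)^2}$. For general solutions with $|q|\ge\frac12$, the estimate reads $E_{1-\epsilon}(\tau)\lesssim E_{1+\epsilon}(0)$.

We remove both restrictions.

**Theorem 1.1** (Mode stability; informal version of Theorem 3.1). *Let $q\ne0$ and $\Lambda\ge0$. On every Reissner–Nordström(–de Sitter) black hole, (1.2) has no growing or purely oscillating modes. In particular, the mode stability assumption of [G1, G2] always holds.*

**Theorem 1.2** (Estimates without loss; informal version of Theorem 3.3). *Let $\Lambda=0$, $|Q|\le M$, $q\neq0$ and $1<p<2$. Solutions of (1.2) with $G=0$ satisfy*

$$\sup_{\tau\ge0}E_p(\tau)+I_p\le C\,E_p(0).$$

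*Here $I_p$ is the integrated energy of the same weight $p$, and $C$ is independent of $|Q|/M$.*

**Remark 1.1** (Inhomogeneities). An inhomogeneity that is integrable in time is allowed for all $1<p<2$. One that is square-integrable in time, as in [G1], is allowed at angular frequency $\ell$ if and only if $p<1+\operatorname{Re}\beta_\ell$. Thus for $\Lambda=0$ one may take $\epsilon=0$ in the whole range $1<p<\min\{2,1+\operatorname{Re}\beta_\ell\}$. The threshold $\frac14(2\ell+1)$ in (B) becomes the sharp threshold $\frac12(2\ell+1)$.

**Remark 1.2** (Scope). The proofs of Theorems 1.1 and 1.2 use none of the estimates of [G1]. The constant in Theorem 1.2 depends on $q$ and is not explicit. For small $\Lambda>0$ we make the estimate of [G1] unconditional, but we do not remove its loss.

### 1.1. Previous results

**Mode stability.** On Kerr, mode stability was proved with integral transformations by Whiting [W], Shlapentokh-Rothman [SR] and Teixeira da Costa [T]; see also [CT, PV]. For (1.2) with $\Lambda=0$, these transformations cover $|Q|=M$. When $|Q|<M$ they miss the frequencies $0<q\omega<q^2/(2M)$ [G1, Appendix B].

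The work closest in method to §4 is Hintz's proof of mode stability for neutral scalar fields on sub-extremal Kerr–de Sitter [H]. He splits the radial interval where the shifted frequency vanishes and conjugates by opposite phases on the two pieces. He then uses a multiplier that annihilates the resulting first-order term. **This scheme is due to Hintz**, and §4 follows it. The new points here are:

- the positivity statement for the charged problem (Lemma 4.3);
- the direct treatment of complex frequencies and degenerate ends;
- the use of the same current for uniform estimates at the threshold frequencies.

The mass term in (1.2) matters: for $\Lambda>0$ and small masses, growing modes can exist [BH].

**Energy estimates.** The multipliers in Appendix A are variants of the Morawetz and $r^p$-weighted multipliers of [DR1, DR2]. Estimates for (1.2) modulo zeroth-order terms appear in [G1, Appendix A]. The use of mode stability to control bounded frequencies goes back to [SR, DRS]. Small charges in spherical symmetry were treated in [V]. Late-time tails and instabilities were deduced from [G1] in [G2].

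### 1.2. Sketch of the proof

**Step 1.** In the variable $x=1/r$, the shifted frequency $\omega-qx$ is affine. After conjugation, the charge enters the radial ODE only through the generator of dilations about $x_0=\operatorname{Re}\omega/q$. Multiplication by this generator gives a current whose derivative is a sum of squares with positive coefficients. This proves Theorem 1.1.

**Step 2.** We bound the Green's function uniformly as $\omega$ approaches $0$ or $q/r_+$, and as $|Q|\to M$. The current of Step 1 survives rescaling at these frequencies. It replaces the matched asymptotics of [G1].

**Step 3.** For $p>1$, the initial data produce a source whose Laplace transform has a majorant independent of $\omega$. We use this majorant to integrate the singularity of the Green's function in $\omega$. Taking a supremum in $\omega$ instead would force a loss of weights.

### 1.3. Overview of the remainder of the paper

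Notation is fixed in §2 and the results are stated in §3. Steps 1, 2 and 3 occupy §§4, 5 and 6. Appendix A contains the physical-space estimate used in §6.

## 2. Preliminaries

### 2.1. Reissner–Nordström(–de Sitter) spacetimes

Let $M>0$, $\Lambda\ge0$ and

$$g=-\Omega^2dt^2+\Omega^{-2}dr^2+r^2g_{\mathbb S^2},\qquad \Omega^2=1-\frac{2M}r+\frac{Q^2}{r^2}-\frac\Lambda3r^2 .$$

We assume that $\Omega^2$ is positive on an interval $(r_+,r_c)$ with $0<r_+<r_c\le\infty$, and vanishes at its finite endpoints. For $\Lambda=0$ this means $|Q|\le M$ and $r_c=\infty$. Put $x=1/r\in(x_c,x_+)$ and

$$\mu=x^2\Omega^2=x^2-2Mx^3+Q^2x^4-\tfrac13\Lambda,\qquad U_0=2Mx-2Q^2x^2 .$$

Let $s$ be the tortoise coordinate that vanishes at the photon sphere, where $\mu$ is maximal. A prime denotes $\frac d{ds}=-\mu\frac d{dx}$. We factor

$$\mu=\mu_1\mu_2,\qquad \mu_1=(x-x_c)(x_+-x). \tag{2.1}$$

The polynomial $\mu_2$ has $x^2$-coefficient $-Q^2$ and is positive on $(x_c,x_+)$.

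The surface gravities $\kappa_+,\kappa_c\ge0$ are the values of $\frac12|\mu_x|$ at the two ends. Let $z$ be the distance in $x$ to an end with surface gravity $\kappa$. Concavity of $\mu_2$ gives, locally uniformly in $(M,Q,\Lambda)$,

$$\mu\sim z(z+\kappa)\qquad\text{for }0<z\le\tfrac12(x_+-x_c). \tag{2.2}$$

### 2.2. The charged scalar field equation

We use the gauge $A=-Qr^{-1}dt$, so that $D_t=\partial_t+iqx$. We treat $q$ as a parameter independent of $Q$. With $\psi=r\phi$ and $f=r^3G$, the projection of (1.2) to a spherical harmonic is

$$-D_t^2\psi+\partial_s^2\psi-\mu U\psi=\mu f,\qquad U=\lambda+U_0,\quad\lambda=\ell(\ell+1). \tag{2.3}$$

For $f=0$ and $\psi=e^{-i\omega t}u$ we obtain

$$u''+(k^2-\mu U)u=0,\qquad k=\omega-qx. \tag{2.4}$$

Write $\eta=\operatorname{Im}\omega$, $\omega_+=\omega-qx_+$ and $\omega_c=\omega-qx_c$. We call $\omega$ *admissible* if

$$\eta\ge0,\qquad|\omega_+|+\kappa_+>0,\qquad|\omega_c|+\kappa_c>0 .$$

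In the closed upper half-plane, this excludes only the threshold frequency of a degenerate end, where modes are not defined.

For admissible $\omega$, Lemma 4.1 provides solutions of (2.4) with

$$u_+\sim e^{-i\int_0^sk}\quad(s\to-\infty),\qquad u_\infty\sim e^{i\int_0^sk}\quad(s\to\infty).$$

These are the solutions used in [G1, §7]. A *mode* is a zero of the Wronskian $\mathfrak W=\mathcal W(u_+,u_\infty)=u_+u_\infty'-u_\infty u_+'$.

### 2.3. Foliations and energies

Here, and in §5, §6 and Appendix A, we take $\Lambda=0$ and $r_+=1$. Then $x\in(0,1)$ and

$$\mu=x^2(1-x)(1-r_-x),\qquad r_-=1-2\kappa_+\in[0,1].$$

Define

$$\nu=x(1-x+\kappa_+),\qquad w_p=x(1-x)\mu^{-p/2},\qquad\|u\|_p^2=\int_0^1w_p|u|^2dx .$$

We have $\mu\sim x(1-x)\nu$ and $x^2(1-x)^2\le\mu\le x(1-x)$. For $1<p<2$ it follows that

$$\int_0^1\big(w_p+w_p^{-1}+\mu^{p/2-1}\big)dx\lesssim1 .\tag{2.5}$$

Fix a smooth function $b$ of $(x,r_-)\in[0,1]^2$ with $b|_{x=0}=1$, $b|_{x=1}=-1$ and $1-b^2\sim\mu$. An example is $b=(1-2x)/\sqrt{(1-2x)^2+\mu}$. Put $B(s)=\int_0^sb$ and $\tau=t-B(s)$. The level sets $\Sigma_\tau$ are the hyperboloidal slices of [G1, §2.4], with foliation function $1-b$.

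The radial derivative tangent to $\Sigma_\tau$ is $D_x=-\mu^{-1}(\partial_s+bD_t)$. The null derivatives are

$$\psi_\pm:=(D_t\pm\partial_s)\psi=(1\mp b)D_t\psi\mp\mu D_x\psi. \tag{2.6}$$

We call $\psi$ *regular* if, in the gauge $-Qr^{-1}d\tau$, it is smooth on $\{\tau\ge0\}$ up to $x=0$ and $x=1$. For the existence of such solutions, see [G1, §2.9].

Fix $\delta\in(0,1]$. Fix also a smooth $\zeta(s)\in[0,1]$ that vanishes near $s=0$ and equals $1$ for $|s|\ge1$. With $d\sigma$ the measure on $\mathbb S^2$, set

$$E_p(\tau)=\int_{\Sigma_\tau}\Big(\mu^{1-\frac p2}|D_x\psi|^2+|D_t\psi|^2+|\nabla_{\mathbb S^2}\psi|^2+|\psi|^2\Big)dx\,d\sigma,$$

$$\begin{aligned}I_p=\int_0^\infty\!\!\int_{\Sigma_\tau}\nu\Big[&\mu^{\frac\delta2-1}\big(|\partial_s\psi|^2+\zeta|D_t\psi|^2\big)+\zeta\mu^{1-\frac p2}|D_x\psi|^2\\&+\mu^{-\frac p2}\big(|\psi|^2+\zeta|\nabla_{\mathbb S^2}\psi|^2\big)\Big]dx\,d\sigma\,d\tau .\end{aligned}$$

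Both quantities are gauge invariant. Since $|dr|=r^2|dx|$, the energy $E_p$ is equivalent to the energy $\int_{\Sigma_\tau}\mathcal E_p[\psi]\,d\sigma\,dr$ of [G1].

## 3. Precise statement of the main theorems

**Theorem 3.1.** *Let $(M,Q,\Lambda)$ be as in §2.1, $q\ne0$ and $\ell\in\mathbb N_0$. Then $\mathfrak W\neq0$ for every admissible $\omega$.*

Condition 1 of [G1, §7.4] asks for a uniform bound on $|\mathfrak W|^{-1}$ away from extremality. The bound is required for bounded $\ell$ and for real $\omega$ with $|\omega_+|$ and $|\omega_c|$ bounded above and away from zero.

**Corollary 3.2.** *Condition 1 of [G1] holds. Consequently [G1, Theorem 3.1] and [G2, Theorems 1.1 and 1.2], which are stated there under this condition, hold with no assumption of near-extremality or of small charge.*

**Theorem 3.3.** *Let $\Lambda=0$, $r_+=1$, $|Q|\le M$, $q\ne0$ and $1<p<2$. Let $\psi=r\phi$ be a regular solution of (1.2) with $r^3G=f_1+f_2$. Assume that $f_2$ is supported on those $\ell$ for which $p<1+\operatorname{Re}\beta_\ell$. Then*

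$$\sup_{\tau\ge0}E_p(\tau)+I_p\le C\,\mathcal D_p, \tag{3.1}$$

*where $C=C(p,q,\delta,\zeta,b)$ is independent of $Q$, and*

$$\begin{aligned}\mathcal D_p=E_p(0)&+\Big(\int_0^\infty\|f_1\|_{L^2(\Sigma_\tau,\,dx\,d\sigma)}d\tau\Big)^2\\&+\int_0^\infty\!\!\int_{\Sigma_\tau}\big(w_p|f_2|^2+(1-\zeta)|D_tf_2|^2\big)dx\,d\sigma\,d\tau .\end{aligned}$$

The same estimate holds for $\partial_t^N\psi$, because $\partial_t$ commutes with the equation.

**Proposition 3.4.** *Let $|Q|\le M$, $q\ne0$, $1<p<2$ and $p\ge1+\operatorname{Re}\beta_\ell$. If $f_2$ may be supported on the angular frequency $\ell$, then (3.1) fails for every $C$.*

## 4. Frequency-space analysis: mode stability

If $u$ solves (2.4), then $v=v_\pm=e^{\pm i\int_0^sk}u$ solves

$$v''\mp2ikv'=\mu(U\pm iq)v, \tag{4.1}$$

since $k'=q\mu$.

### 4.1. Homogeneous solutions

At the event horizon write $z=x_+-x$, $\varpi=\omega_+$ and $\kappa=\kappa_+$. Then $k=\varpi+qz$ and $z'=\mu$.

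At the other end write $z=x-x_c$, $\varpi=\omega_c$ and $\kappa=\kappa_c$. The substitution $(s,q)\mapsto(-s,-q)$ puts this end in the same form and exchanges the roles of $u_+$ and $u_\infty$. We therefore state the next lemma only at the event horizon.

Put $L=\min\{|\varpi|+\kappa,\frac12(x_+-x_c)\}$, and let $s_L$ be the point where $z=L$. Set $n[u]=|u(s_L)|+L^{-1}|u'(s_L)|$.

**Lemma 4.1.** *Let $\eta\ge0$ and $L>0$.*

*(i) There is a solution $u_+=e^{-i\int_0^sk}v$ with $v\to1$ and $v_x=O(1)$ as $z\to0$. It is holomorphic in $\omega$ for $\eta>0$. On $\{\eta\ge0,\ L>0\}$ it depends continuously on $(\omega,q,M,Q,\Lambda)$ in $C^1_{\rm loc}$.*

*(ii) For $z\le L$ and any solution $u$ of (2.4),*

$$|u_+|\le Ce^{\eta(s-s_L)}n[u_+],\qquad|u|\le Ce^{-\eta(s-s_L)}\Big(1+\log\frac Lz\Big)n[u].$$

*For fixed $\ell$, the constant is locally uniform in $(\omega,q,M,Q,\Lambda)$, including as $L\to0$.*

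*Proof.* Let $e$ be a function on an interval $\mathcal I\subset\{\tilde z\le z\le L\}$ with $|e|\le1$ and $e'=\pm2ike$. We claim that

$$\Big|\int_{\mathcal I}e\,ds\Big|\lesssim L^{-1}\Big(1+\log\frac L{\tilde z}\Big). \tag{4.2}$$

If $|\varpi|\le\kappa$, the length of $\mathcal I$ already obeys this bound, by (2.2). Suppose that $|\varpi|\ge\kappa$. The part of $\mathcal I$ where $|q|z\ge\frac12|\varpi|$ has length $O(L^{-1})$. On the rest, $|k|\ge\frac12|\varpi|$ and $\int|k'|\,ds\le\frac12|\varpi|$. An integration by parts bounds its contribution by $C/|\varpi|\lesssim L^{-1}$. This proves (4.2).

Define $v$ by the Volterra equation

$$v(s)=1+\int_{-\infty}^sK(s,\tilde s)\,[\mu(U+iq)v](\tilde s)\,d\tilde s,\qquad K(s,\tilde s)=\int_{\tilde s}^se^{2i\int_{\tilde s}^{s_1}k}\,ds_1 . \tag{4.3}$$

We have $\mu\,ds=dz$, and the right side of (4.2) has bounded integral over $0<\tilde z<L$. So the Neumann series converges uniformly, with

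$$|v-1|\lesssim\frac zL\Big(1+\log\frac Lz\Big).$$

Continuity and holomorphy follow by dominated convergence.

Differentiating (4.3) gives

$$v'=\int_{-\infty}^se^{2i\int_{\tilde s}^sk}\mu(U+iq)v\,d\tilde s=O(z),$$

so $v$ solves (4.1) with the upper sign. If $\kappa>0$, this shows $v'=O(\mu)$. If $\kappa=0$, then $\varpi\ne0$ and $(k^{-1}\mu(U+iq)v)'=O(z\mu)$ near $z=0$. An integration by parts then gives $v'=O(z^2)=O(\mu)$. This proves (i).

Choose a small uniform $\theta$ such that $|v|\ge\frac12$ at $z=\theta L$. The interval $\theta L\le z\le L$ has $s$-length $O(L^{-1})$. On it, $|k^2-\mu U|\lesssim L^2$ and $\eta\lesssim L$. Hence $|u_+|+L^{-1}|u_+'|$ and $e^{\eta s}$ vary there by bounded factors. This gives the first bound in (ii).

For the second bound, integrate (4.1) with the lower sign backwards from $s_L$, for $\tilde v=e^{-i\int_{s_L}^sk}u$. By (4.2),

$$|\tilde v(z)|\lesssim\Big(1+\log\frac Lz\Big)\Big(n[u]+L^{-1}\int_z^L|\tilde v|\,d\tilde z\Big).$$

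Grönwall's inequality finishes the proof. ∎

### 4.2. Currents

The charge current $J[u]=\operatorname{Im}(\bar uu')$ satisfies

$$J'=-2\eta\,(\operatorname{Re}k)\,|u|^2. \tag{4.4}$$

For $\eta=0$ we have $J[u_+]=-\omega_+$ and $J[u_\infty]=\omega_c$. For $\eta>0$, each of these currents vanishes at the end where the solution is normalized. Thus, for a sign $\varsigma\in\{\pm1\}$,

$$\begin{aligned}\varsigma\operatorname{Re}k>0\text{ on }(-\infty,s)&\ \Longrightarrow\ \varsigma J[u_+](s)\le0,\text{ strictly if }\omega_+\ne0,\\ \varsigma\operatorname{Re}k>0\text{ on }(s,\infty)&\ \Longrightarrow\ \varsigma J[u_\infty](s)\ge0,\text{ strictly if }\omega_c\ne0 .\end{aligned} \tag{4.5}$$

When $\operatorname{Re}k$ changes sign we need a second current. Let $q\neq0$, $x_0=\operatorname{Re}\omega/q$ and $\xi=x-x_0$. Then $k=-q\xi+i\eta$.

**Lemma 4.2.** *Split $U=c+P(x)$ with $c$ constant. For $v=v_\pm$, define*

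$$j_\pm[u]=(c\xi\pm\eta)|v|^2-\xi\mu|v_x|^2-\mu\operatorname{Re}(\bar vv_x),\qquad\Pi=2\mu-\xi\mu_x-\xi^2P .$$

*Then*

$$-\frac d{dx}j_\pm[u]=(\Pi\pm4\eta\xi)|v_x|^2+P\,|v+\xi v_x|^2. \tag{4.6}$$

*If $x_0\in(x_c,x_+)$, then $j_\pm[u]=e^{\mp2\eta s}\operatorname{Re}(\bar uu')$ at $x=x_0$.*

*Proof.* In the variable $x$, equation (4.1) reads

$$(\mu v_x)_x\mp2\eta v_x-Uv=\pm iq\,Z,\qquad Z:=2\xi v_x+v .$$

Multiply by $\bar Z$ and take real parts. The right side drops out. On the left, use

$$\begin{aligned}\operatorname{Re}\big((\mu v_x)_x\bar Z\big)&=\big(\xi\mu|v_x|^2+\mu\operatorname{Re}(\bar vv_x)\big)_x-(2\mu-\xi\mu_x)|v_x|^2,\\ 2\operatorname{Re}(v_x\bar Z)&=4\xi|v_x|^2+(|v|^2)_x,\\ \operatorname{Re}(v\bar Z)&=(\xi|v|^2)_x=|v+\xi v_x|^2-\xi^2|v_x|^2 .\end{aligned}$$

Apply the first form of the last line to $c$ and the second form to $P$. This gives (4.6).

At $x_0$ we have $\xi=0$ and $-\mu v_x=v'=e^{\pm i\int_0^sk}(u'\mp\eta u)$. This gives the last claim. ∎

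The lemma uses no property of the functions $\mu$ and $P$. The geometry enters through the following fact.

**Lemma 4.3.** *There is a splitting $U=c+P$ with $c\ge0$ such that, for all $x\in[x_c,x_+]$ and $x_0\in\mathbb R$,*

$$P\ge0,\qquad\Pi\ge\mu_1(x)\mu_2(x_0)+\mu_2(x)\mu_1(x_0). \tag{4.7}$$

*Proof.* Put $P_1=Q^2\mu_1+\mu_2\ge0$. Taylor's formula gives

$$\mu_1(x_0)=\mu_1-\xi\partial_x\mu_1-\xi^2,\qquad\mu_2(x_0)=\mu_2-\xi\partial_x\mu_2-Q^2\xi^2 .$$

Therefore

$$\mu_1(x)\mu_2(x_0)+\mu_2(x)\mu_1(x_0)=2\mu-\xi\mu_x-\xi^2P_1 .$$

Let $a_1,a_2$ be the coefficients of $x$ in $\mu_1,\mu_2$. Comparing cubic terms in (2.1) gives $Q^2a_1+a_2=2M$. Hence $P_1-U_0$ is constant.

Moreover $x^2U_0=2\mu-x\mu_x+\frac23\Lambda$, which is non-negative at $x_+$. Since $U_0/x$ is non-increasing, $U_0\ge0$ on $[x_c,x_+]$.

Take $P=\min\{U_0,P_1\}$. Then $0\le P\le P_1$, and $c=\lambda+U_0-P$ is a non-negative constant. ∎

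### 4.3. Proof of Theorem 3.1 and Corollary 3.2

Suppose first that $x_0\notin(x_c,x_+)$. Then $\operatorname{Re}k$ has a fixed sign $\varsigma$, and (4.5) gives $\varsigma J[u_+]\le0\le\varsigma J[u_\infty]$. At least one inequality is strict, because $\omega_+\ne\omega_c$. So $u_+$ and $u_\infty$ are not proportional.

Now suppose that $x_0\in(x_c,x_+)$. By (4.7), $\Pi>0$ on $(x_c,x_+)$. By Lemma 4.1(i),

$$j_+[u_+](x_+)=c(x_+-x_0)+\eta\ge0,\qquad j_-[u_\infty](x_c)=-c(x_0-x_c)-\eta\le0 .$$

Integrate (4.6) for $j_+[u_+]$ over $(x_0,x_+)$, and for $j_-[u_\infty]$ over $(x_c,x_0)$. In both cases $\pm\eta\xi\ge0$. Both integrals are strictly positive, because a non-zero constant cannot solve (4.1) when $q\ne0$. We conclude that

$$\operatorname{Re}(\bar u_+u_+')>0>\operatorname{Re}(\bar u_\infty u_\infty')\qquad\text{at }x=x_0. \tag{4.8}$$

Again the two solutions are not proportional. This proves Theorem 3.1.

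If $q=0$ and $\omega\in\mathbb R\setminus\{0\}$, then $\mathfrak W\ne0$ by (4.5). By Lemma 4.1, $\mathfrak W$ is jointly continuous in $(\omega,q,M,Q,\Lambda)$. Fix $r_+=1$, let $\Lambda$ range over a small interval $[0,\Lambda_1]$, and let $q$ range over a compact set. Together with the frequencies of Condition 1, these parameters lie in a compact set on which $\mathfrak W$ has no zero. Only finitely many $\ell$ occur, so Corollary 3.2 follows. ∎

## 5. Frequency-space analysis: Green's function estimates

Fix $\ell$ and $q\neq0$, and put $\gamma=\operatorname{Re}\beta_\ell$. Constants may depend on $\ell$ and $q$, but not on $\omega$ or $r_-$. For $\eta>0$ define

$$\mathcal G(s,\tilde s)=\mathfrak W^{-1}u_+(\min\{s,\tilde s\})\,u_\infty(\max\{s,\tilde s\}),\qquad\mathcal K=e^{\eta|s-\tilde s|}|\mathcal G| .$$

### 5.1. Large frequencies

For large $|\omega|$, an integration by parts gives $|K|\lesssim|\omega|^{-1}$ in (4.3) on the whole line. Hence $v=1+O(|\omega|^{-1})$ and $v'=O(1)$ on $\mathbb R$. The same holds for $u_\infty$, so $\mathfrak W=2i\omega+O(1)$. Thus there is an $\omega_1$ such that

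$$\mathcal K\lesssim|\omega|^{-1}\qquad\text{for }|\omega|\ge\omega_1. \tag{5.1}$$

### 5.2. Bounded frequencies

Let $|\omega|\le\omega_1$. Call the event horizon the *near end* if $|\omega-q|\le|\omega|$. Otherwise call infinity the near end. At the remaining *far end*, $|k|\ge|q|/2$.

Let $z\in(0,1)$, $\varpi$, $\kappa$ and $L$ be the quantities of §4.1 for the near end. Then $L\sim|\varpi|+\kappa$. Put

$$\bar z=1-z,\qquad m=z+L,\qquad\varrho=z\bar z/m\le1 .$$

A tilde denotes evaluation at $\tilde s$.

**Proposition 5.1.** *Let $\epsilon>0$, $\eta>0$ and $|\omega|\le\omega_1$. If $\beta_\ell\ne0$, then*

$$\mathcal K(s,\tilde s)\le C_\epsilon(\varrho\tilde\varrho)^{-\epsilon}(m\tilde m)^{-1/2}\min\Big\{\frac m{\tilde m},\frac{\tilde m}m\Big\}^{\gamma/2}. \tag{5.2}$$

*If $\beta_\ell=0$, the bound holds with the additional factor $(m\tilde m/L^2)^\epsilon$.*

*Proof.* We take the event horizon as the near end. The other case follows by the substitution of §4.1, with $\kappa=0$.

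**Step 1: the region $L\le z\le\frac12$.** Put $Y[u]=(z^{1/2}u,\,z^{-1/2}u')$ and $e_L=z+L/z$. In this region

$$z^2/\mu=1+O(e_L),\qquad k^2/\mu=q^2+O(e_L),\qquad U=\lambda+O(e_L).$$

So (2.4) becomes

$$z\partial_zY=\left[\begin{pmatrix}\frac12&1\\ \lambda-q^2&-\frac12\end{pmatrix}+O(e_L)\right]Y,\qquad\int_L^{1/2}e_L\,\frac{dz}z\le\frac32 .$$

The constant matrix has eigenvalues $\pm\beta_\ell/2$. If $\beta_\ell\ne0$, Grönwall's inequality in an eigenbasis gives

$$|Y(z)|\lesssim\max\{z/\tilde z,\tilde z/z\}^{\gamma/2}\,|Y(\tilde z)|. \tag{5.3}$$

If $\beta_\ell=0$, the matrix is nilpotent and has norm at most $\epsilon$ in a suitable basis. Then (5.3) holds with $\epsilon$ in place of $\gamma/2$.

Let $\mathsf u_+$ and $\mathsf u_\infty$ be multiples of $u_+$ and $u_\infty$ with $|Y(L)|=1$.

**Step 2: growth of $\mathsf u_\infty$ towards the near end.** We claim that, if $\gamma>0$,

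$$|Y[\mathsf u_\infty](z)|\lesssim(z/L)^{-\gamma/2}\qquad\text{for }L\le z\le\tfrac12. \tag{5.4}$$

By (5.3) we may assume that $L$ is small. Write $Y=(Y_g,Y_d)$ in the eigenbasis, where $Y_g$ is the component that grows as $z$ decreases. Choose a small fixed $\theta$ with the following two properties.

- The cone $|Y_d|\le|Y_g|$ is preserved as $z$ decreases through $[L/\theta,\theta]$. This is possible because $e_L\le2\theta$ there.
- We have $q\operatorname{Re}k>0$ for $z\ge L/\theta$.

At $\varpi=\kappa=0$ we have $J[u_\infty]=q\neq0$. By continuity, $|J[\mathsf u_\infty]|\gtrsim|Y|^2$ at $z=\theta$ when $L$ is small. By (4.4) and (4.5), $|J[\mathsf u_\infty]|$ grows as $z$ decreases to $L/\theta$. Since $|Y|^2\ge|J|$, we get

$$|Y(z)|\gtrsim|Y(\theta)|\qquad\text{on }[L/\theta,\theta].$$

As long as $Y$ stays outside the cone, the equation for $Y_d$ gives $|Y(z)|\lesssim(z/\theta)^{\gamma/2}|Y(\theta)|$. So $Y$ must enter the cone at some $z\gtrsim1$. Inside the cone, the equation for $Y_g$ gives $|Y(z)|\lesssim(\tilde z/z)^{\gamma/2}|Y(\tilde z)|$ for $L/\theta\le\tilde z\le z$. The remaining intervals have bounded length in $\log z$, so (5.3) completes the proof of (5.4).

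**Step 3: a lower bound for the Wronskian.** We claim that

$$|\mathcal W(\mathsf u_+,\mathsf u_\infty)|\gtrsim1. \tag{5.5}$$

Suppose that this Wronskian tends to zero along a sequence of parameters $(\omega,r_-)$. We pass to subsequences freely. If $L\not\to0$, the limiting frequency is admissible. Lemma 4.1(i) then contradicts Theorem 3.1. Hence $L\to0$.

Rescale by $z_\star=z/L$ and $s_\star=L(s-s_L)$. We may assume that $\varpi/L\to\varpi_\star$ and $\kappa/L\to\kappa_\star$, with $|\varpi_\star|+\kappa_\star=1$. Equation (2.4) converges locally uniformly on $0<z_\star<\infty$ to an equation of the same form, with

$$\mu_\star=z_\star(z_\star+2\kappa_\star),\qquad k_\star=\varpi_\star+qz_\star,\qquad U_\star=\lambda .$$

The functions $L^{1/2}\mathsf u_+$ and $L^{1/2}\mathsf u_\infty$ have unit Cauchy data at $z_\star=1$. They therefore converge in $C^1_{\rm loc}$ to non-zero solutions, and these limits are proportional. By (4.2) we can pass to the limit in (4.3). So both limits are multiples of the solution $u_\star$ that Lemma 4.1(i) provides for the limiting equation.

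Put $z_{\star0}=-\operatorname{Re}\varpi_\star/q$. Lemma 4.2 applies to the limiting equation with $x=-z_\star$, $c=\lambda$ and $P=0$. It gives

$$\Pi_\star=2z_\star z_{\star0}+2\kappa_\star(z_\star+z_{\star0}).$$

We obtain a contradiction in each of three cases.

*(a) $z_{\star0}>0$.* Along the sequence, $x_0\in(0,1)$. The second inequality in (4.8) gives, in the limit, $\operatorname{Re}(\bar u_\star u_\star')\le0$ at $z_{\star0}$. But $\Pi_\star>0$, so integrating (4.6) for $j_+[u_\star]$ over $(0,z_{\star0})$ shows that this quantity is positive.

*(b) $z_{\star0}\le0$ and $\varpi_\star\ne0$.* Along the sequence, $q\operatorname{Re}k>0$ for $z\ge L$. The second line of (4.5) gives, in the limit, $qJ[u_\star]\ge0$ at $z_\star=1$. The first line of (4.5), applied to the limiting equation, gives $qJ[u_\star]<0$.

*(c) $\varpi_\star=0$ and $\kappa_\star=1$.* Here $z_0:=1-x_0=o(\kappa)$. For $z>4|z_0|$ we have $\xi<0$, and (4.7) gives

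$$\Pi\ge xx_0\big[z(2\kappa+r_-z_0)+z_0(2\kappa+r_-z)\big]\ge xx_0\kappa z .$$

Integrating (4.6) from $x=0$ shows that $j_-[u_\infty]\le0$ for $z>4|z_0|$. In the limit, $j_-[u_\star]\le0$ for all $z_\star>0$.

On the other hand, in the limiting equation $v_-$ is a constant multiple of $(z_\star+2)^{-2iq}v_+$. So $v_-$ and $\partial_{z_\star}v_-$ are bounded near $z_\star=0$, and $j_-[u_\star]\to0$ there. Since $\Pi_\star=2z_\star$, the current $j_-[u_\star]$ is strictly increasing in $z_\star$. It is therefore positive.

This proves (5.5).

**Step 4: conclusion.** On $L\le z\le\frac12$ we have $\eta|s-s_L|\lesssim1$. Lemma 4.1(ii) controls the region $z\le L$. Applied at the far end, whose scale is bounded below, it also controls $z\ge\frac12$. Together with (5.3) and (5.4), this gives on the whole line

$$|\mathsf u_+|\lesssim e^{\eta(s-s_L)}\varrho^{-\epsilon}m^{-1/2}(m/L)^{\gamma/2},\qquad|\mathsf u_\infty|\lesssim e^{-\eta(s-s_L)}\varrho^{-\epsilon}m^{-1/2}(m/L)^{-\gamma/2}.$$

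If $\beta_\ell=0$, each bound has an additional factor $(m/L)^\epsilon$. Multiplying the bounds and using (5.5) proves the proposition. ∎

## 6. Integrated energy estimates: physical-space analysis

### 6.1. Estimates for the resolvent

For $\eta>0$ define

$$R(\omega)H(s)=\int_{\mathbb R}e^{-i\omega(B(s)-B(\tilde s))}\,\mathcal G(s,\tilde s)H(\tilde s)\,d\tilde s .$$

The kernel is holomorphic in $\omega$, by Theorem 3.1. Its modulus is at most $\mathcal K$, since $|b|\le1$.

**Proposition 6.1.** *Let $1<p<2$. The following estimates hold uniformly in $\eta>0$ and $r_-$.*

*(i) If $|H_\omega(s)|\le\mathsf h(s)$ for all $\omega$, then*

$$\int_{\operatorname{Im}\omega=\eta}\|R(\omega)H_\omega\|_p^2\,d\operatorname{Re}\omega\lesssim\int_{\mathbb R}\mu^{-p/2}\mathsf h^2\,ds .$$

*(ii) If $p<1+\gamma$, then $\|R(\omega)(\mu f)\|_p\lesssim\|f\|_p$.*

*Proof.* For $|\omega|\ge\omega_1$, both claims follow from (5.1), (2.5) and Cauchy–Schwarz, because $|\omega|^{-2}$ is integrable there. So let $|\omega|\le\omega_1$, and take $\epsilon$ small depending on $p$ and $\gamma$.

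(i) Proposition 5.1 gives

$$\mathcal K\lesssim L^{-1}a(z)a(\tilde z),\qquad a=\varrho^{-\epsilon}(m/L)^{-1/2+\epsilon}.$$

Put $\chi_L=\min\{z/L,L/z\}^\epsilon\le1$. For $-1+3\epsilon<\alpha<-3\epsilon$ we have

$$\int_0^1(z\bar z)^\alpha a^2\chi_L^{-1}dz\lesssim\int_0^Lz^\alpha\Big(\frac Lz\Big)^{3\epsilon}dz+\int_L^1z^\alpha\bar z^{\alpha-2\epsilon}\Big(\frac Lz\Big)^{1-3\epsilon}dz\lesssim L^{1+\alpha}.$$

Since $1<p<2$, we may take both $\alpha=1-p$ and $\alpha=p-2$. Using $\mu\ge(z\bar z)^2$ and Cauchy–Schwarz, we obtain

$$\|a\|_p^2\lesssim L^{2-p},\qquad\Big(\int a\,\mathsf h\,ds\Big)^2\lesssim L^{p-1}\int\chi_L\,\mu^{-p/2}\mathsf h^2\,ds .$$

Therefore

$$\|R(\omega)H_\omega\|_p^2\lesssim\int L^{-1}\chi_L\,\mu^{-p/2}\mathsf h^2\,ds .$$

For either choice of near end, $L\sim|\operatorname{Re}\varpi|+\eta+\kappa$. Hence, uniformly in $z$,

$$\int L^{-1}\chi_L\,d\operatorname{Re}\omega\lesssim\int_0^\infty\min\{z/L,L/z\}^\epsilon\,\frac{dL}L=\frac2\epsilon .$$

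This proves (i).

(ii) We must bound the operator on $L^2\big(dz/(z\bar z)\big)$ with kernel

$$(z\bar zw_p)^{1/2}(s)\ \mathcal K(s,\tilde s)\ (z\bar z/w_p)^{1/2}(\tilde s).$$

We have $(z\bar z)^2\le\mu\lesssim z\bar zm$. By (5.2) and $\gamma>p-1$, the kernel is bounded by a constant times

$$\varrho^{1-\frac p2-\epsilon}\,\tilde\varrho^{\frac p4-\epsilon}\Big(\frac{\tilde m}m\Big)^{\frac{p-1}2}\min\Big\{\frac m{\tilde m},\frac{\tilde m}m\Big\}^{\frac\gamma2}\le\Big(\varrho\tilde\varrho\,\min\Big\{\frac m{\tilde m},\frac{\tilde m}m\Big\}\Big)^\epsilon .$$

The right side is symmetric. Its integral against $dz/(z\bar z)$ is uniformly bounded, as one sees by splitting at $z=L$ and $z=\frac12$. Schur's test proves (ii). ∎

### 6.2. Proof of Theorem 3.3

By orthogonality and Minkowski's inequality, it suffices to treat each spherical harmonic with a constant independent of $\ell$. Proposition A.1 does this for $\ell>\ell_0$. For each of the finitely many $\ell\le\ell_0$, it reduces (3.1) to

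$$\int_0^\infty\|\psi\|_p^2\,d\tau\lesssim\mathcal D_p. \tag{6.1}$$

By (2.5), $\|\psi\|_p^2\lesssim\sup_x|\psi|^2\lesssim E_p(\tau)$. Proposition A.1 and Grönwall's inequality then give the a priori bound

$$E_p(\tau)\le Ce^{C\tau}\mathcal D_p. \tag{6.2}$$

Let $\chi_0(\tau)$ be smooth, equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. Then $\Psi=\chi_0\psi$ solves (2.3) with right side $H+\mu\chi_0f_2$, where

$$H=\mu\chi_0f_1-\dot\chi_0\big[(1+b)\psi_++(1-b)\psi_-\big]-\big[\ddot\chi_0(1-b^2)+\dot\chi_0b'\big]\psi .$$

Put $\mathsf h(s)=\int_0^\infty|H|\,d\tau$. The last bracket in $H$ is $O(\mu)$. So (2.6), (6.2) and Minkowski's inequality give

$$\int\mu^{-p/2}\mathsf h^2\,ds\lesssim\mathcal D_p .$$

Write $\widehat\Psi=\int_0^\infty e^{i\omega\tau}\Psi\,d\tau$. Then $|\widehat H|\le\mathsf h$ for all $\eta\ge0$. By (6.2), $\widehat\Psi$ is defined and bounded in $s$ when $\eta$ is large. For such $\eta$,

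$$\widehat\Psi=R(\omega)\big(\widehat H+\mu\,\widehat{\chi_0f_2}\big). \tag{6.3}$$

Indeed, $e^{i\omega B}$ times the difference of the two sides solves (2.4). It decays at both ends, because $B=|s|+O(1)$. Its Wronskians with $u_+$ and $u_\infty$ therefore vanish, so it is zero by Theorem 3.1.

The right side of (6.3) is holomorphic in $\{\eta>0\}$, with values in $L^2(w_p\,dx)$. Apply Proposition 6.1(i) to $\widehat H$. Apply Proposition 6.1(ii) and Plancherel's theorem to $\widehat{\chi_0f_2}$. The squared $L^2$ norm of the right side on each line $\operatorname{Im}\omega=\eta$ is then $O(\mathcal D_p)$.

By the Paley–Wiener theorem and uniqueness of Laplace transforms, $\int_0^\infty\|\Psi\|_p^2\,d\tau\lesssim\mathcal D_p$. Together with (6.2) on $0\le\tau\le1$, this proves (6.1). ∎

### 6.3. Proof of Proposition 3.4

Suppose that (3.1) holds at the angular frequency $\ell$. By Lemma 4.1, $u_+$ is continuous at $\omega=0$, since $q\ne0$. Choose $f_0\in C_c^\infty(0,1)$ with $\int u_+|_{\omega=0}\,f_0\,dx\ne0$. Choose also a non-zero $\varphi\in C_c^\infty(0,\infty)$ with $\varphi\ge0$.

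For $0<\eta\le1$, take zero initial data and $f=f_2=\varphi(\eta\tau)f_0$. Then $\mathcal D_p\lesssim\eta^{-1}$. By (3.1) and Cauchy–Schwarz, $\|\widehat\psi(i\eta)\|_p\lesssim\eta^{-1}$. The argument for (6.3) and analytic continuation give

$$\widehat\psi(i\eta)=c_\varphi\,\eta^{-1}R(i\eta)(\mu f_0),\qquad c_\varphi>0 .$$

Hence $\|R(i\eta)(\mu f_0)\|_p\lesssim1$.

Between $x=0$ and the support of $f_0$, the function $u_\eta=e^{-\eta B}R(i\eta)(\mu f_0)$ solves (2.4). It satisfies

$$\mathcal W(u_+,u_\eta)=\int u_+e^{-\eta B}f_0\,dx .$$

As $\eta\to0$, a subsequence converges there in $C^1_{\rm loc}$ to a solution $u$ with $\omega=0$. This solution is non-zero by the choice of $f_0$. By Fatou's lemma, $x^{1-p}|u|^2$ is integrable near $x=0$.

Interior estimates on dyadic intervals give the same for $x^{1-p}|xu_x|^2$. Thus $x^{-p}|Y[u]|^2$ is integrable near $x=0$. But (5.3), with $z=x$ and $L=0$, gives $|Y[u]|^2\gtrsim x^\gamma$. If $\beta_\ell=0$, it gives $|Y[u]|^2\gtrsim x^{2\epsilon}$ for every $\epsilon>0$. Since $p\ge1+\gamma$ and $p>1$, this is a contradiction. ∎

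## Appendix A. A physical-space estimate modulo zeroth-order terms

Let $I_p(\tau_1)$ denote $I_p$ with the time integral restricted to $[0,\tau_1]$.

**Proposition A.1.** *Let $1<p<2$. There are $\ell_0$ and $C$, independent of $r_-$, with the following property. For every $\ell$, every $\tau_1>0$ and every regular solution of (2.3) with $f=f_1+f_2$,*

$$\sup_{0\le\tau\le\tau_1}E_p(\tau)+I_p(\tau_1)\le C\mathcal D_p+C\,\mathbf 1_{\ell\le\ell_0}\int_0^{\tau_1}\|\psi\|_p^2\,d\tau .$$

*Proof.* **The basic identity.** Since $[D_t,\partial_s]=iq\mu$, equation (2.3) is equivalent to

$$(D_t\mp\partial_s)\psi_\pm=-\mu\big[(U\mp iq)\psi+f\big].$$

For weights $y_\pm(s)$, put $y=y_+-y_-$ and $\mathcal A_\pm=y_\pm|\psi_\pm|^2+y_\mp\mu U|\psi|^2$. Multiply by $2y_\pm\bar\psi_\pm$, take real parts and add:

$$\begin{aligned}&(\partial_t-\partial_s)\mathcal A_++(\partial_t+\partial_s)\mathcal A_-+y_+'|\psi_+|^2-y_-'|\psi_-|^2-(y\mu U)'|\psi|^2\\&\qquad=2q\mu\operatorname{Re}\big(i\psi\,\overline{(y_+\psi_+-y_-\psi_-)}\big)-2\mu\operatorname{Re}\big(f\,\overline{(y_+\psi_++y_-\psi_-)}\big).\end{aligned} \tag{A.1}$$

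**The weights.** Choose $y$ smooth, with $y'>0$, $y(0)=0$, and $y=\pm\mu^{-p/2}$ for $\pm s\ge1$. For $|s|\ge1$ we have $|\mu_x|\sim\nu$, and so

$$y'\sim\nu\mu^{-p/2},\qquad-(y\mu)'\sim\nu\mu^{1-p/2}.$$

Choose a smooth $\vartheta(s)\in(0,1)$ with:

- $\vartheta=\frac12$ for $|s|\le2$;
- $\vartheta=\mu^{(p+\delta)/2}$ for $s\le-3$;
- $1-\vartheta=\mu^{(p+\delta)/2}$ for $s\ge3$.

Set $y_+'=\vartheta y'$ and $y_-'=-(1-\vartheta)y'$. Take $y_+(0)=y_-(0)$ so large that $y_\pm\ge1$. Then $y_\pm\sim\mu^{-p/2}$ as $s\to\pm\infty$. At the opposite end, $y_\pm\sim1$ and $|y_\pm'|\sim\nu\mu^{\delta/2}$. All these choices can be made uniformly in $r_-$.

The flux of (A.1) through $\Sigma_\tau$ is $\int[(1+b)\mathcal A_++(1-b)\mathcal A_-]\,ds$. By (2.6), it is comparable to $E_p(\tau)$ if $\lambda\ge1$. The fluxes at $s=\pm\infty$ have the favourable sign, because $\mathcal A_\pm\to0$ as $s\to\pm\infty$.

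We record three bounds. First,

$$-(y\mu U)'=-U(y\mu)'+O(\mu w_p). \tag{A.2}$$

Second, $\mu^2y_\pm^2/|y_\pm'|\lesssim\mu^{2-p/2}/\nu\sim\mu w_p$. Hence, for any $\epsilon>0$,

$$\mu y_\pm|\psi_\pm|\big(|\psi|+|f_2|\big)\le\epsilon|y_\pm'||\psi_\pm|^2+C_\epsilon\,\mu w_p\big(|\psi|^2+|f_2|^2\big). \tag{A.3}$$

Third, $\int y_\pm^2|\psi_\pm|^2dx\lesssim E_p$. So $f_1$ contributes at most $C\sup E_p^{1/2}\int\|f_1\|_{L^2}\,d\tau$.

**Large $\ell$.** Let $\chi(s)\in[0,1]$ equal $1$ for $|s|\le1$ and vanish for $|s|\ge2$. Put $h=\chi\,(y'-\theta s^2)$, with $\theta>0$ small. We add to (A.1) the identity

$$\begin{aligned}&\partial_t\big(h\operatorname{Re}(\bar\psi D_t\psi)\big)-\partial_s\big(h\operatorname{Re}(\bar\psi\partial_s\psi)-\tfrac12h'|\psi|^2\big)\\&\qquad+h\big(|\partial_s\psi|^2-|D_t\psi|^2+\mu U|\psi|^2\big)-\tfrac12h''|\psi|^2=-h\mu\operatorname{Re}(f\bar\psi).\end{aligned}$$

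We also add a small fixed multiple of

$$-\partial_s\big(\sqrt\lambda\,s\chi|\psi|^2\big)+\sqrt\lambda\,\big[(s\chi)'|\psi|^2+2s\chi\operatorname{Re}(\bar\psi\partial_s\psi)\big]=0 .$$

These change the flux through $\Sigma_\tau$ by $O(\lambda^{-1/2})E_p$.

On $|s|\le2$, the terms quadratic in derivatives are now

$$(y'+h)|\partial_s\psi|^2+(y'-h)|D_t\psi|^2\gtrsim|\partial_s\psi|^2+s^2|D_t\psi|^2 .$$

The maximum of $\mu$ at $s=0$ is non-degenerate. So, on the whole line,

$$h\mu-(y\mu)'=\chi\,(-y\mu'-\theta s^2\mu)-(1-\chi)(y\mu)'\gtrsim\min\{s^2,1\}\,\nu\mu^{1-p/2}.$$

By (A.2), for large $\lambda$ the bulk term is therefore bounded below by a positive multiple of

$$\begin{cases}|\partial_s\psi|^2+s^2|D_t\psi|^2+(\lambda s^2+\sqrt\lambda)|\psi|^2,&|s|\le2,\\ y_+'|\psi_+|^2+|y_-'||\psi_-|^2+\lambda\nu\mu^{1-p/2}|\psi|^2,&|s|\ge2 .\end{cases}$$

By (2.6) and $|dx|=\mu\,ds$, its integral controls $I_p(\tau_1)$.

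The charge term in (A.1) is absorbed for large $\lambda$. For $|s|\ge2$ this follows from (A.3) and $\mu w_p\le\nu\mu^{1-p/2}$. For $|s|\le2$ it follows from

$$y_+\psi_+-y_-\psi_-=yD_t\psi+(y_++y_-)\partial_s\psi,\qquad y=O(|s|).$$

Young's inequality handles every term containing $f_2$, except for a multiple of $(1-\zeta)\operatorname{Re}(f_2\overline{D_t\psi})$. We integrate this term by parts in $t$. The resulting boundary terms are controlled using

$$\sup_\tau|f_2|^2\lesssim\int_0^\infty\big(|f_2|^2+|D_tf_2|^2\big)d\tau .$$

This proves the proposition for $\ell>\ell_0$.

**Bounded $\ell$.** Rewrite (2.3) with $U+1$ in place of $U$ and $f-\psi$ in place of $f$, and use (A.1) alone. The flux is comparable to $E_p$, and the derivative terms in the bulk do not degenerate at $s=0$. For $|s|\ge1$, the term $-(U+1)(y\mu)'|\psi|^2$ controls $\nu\mu^{1-p/2}|\psi|^2$.

The contribution of $f_1$ was bounded above. By (A.2) and (A.3), each remaining term is either absorbed or bounded by $C\mu w_p(|\psi|^2+|f_2|^2)$. Integration over $0\le\tau\le\tau_1$ completes the proof. ∎

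## References

[BH] N. Besset, D. Häfner, *Existence of exponentially growing finite energy solutions for the charged Klein–Gordon equation on the De Sitter–Kerr–Newman metric*, J. Hyperbolic Differ. Equ. 18 (2021).

[CT] M. Casals, R. Teixeira da Costa, *Hidden spectral symmetries and mode stability of subextremal Kerr(–de Sitter) black holes*, Comm. Math. Phys. 394 (2022).

[DR1] M. Dafermos, I. Rodnianski, *The red-shift effect and radiation decay on black hole spacetimes*, Comm. Pure Appl. Math. 62 (2009).

[DR2] M. Dafermos, I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, arXiv:0910.4957.

[DRS] M. Dafermos, I. Rodnianski, Y. Shlapentokh-Rothman, *Decay for solutions of the wave equation on Kerr exterior spacetimes III*, Ann. of Math. 183 (2016).

[G1] D. Gajic, *Charged scalar fields on Reissner–Nordström spacetimes I: integrated energy estimates*, arXiv:2603.28874.

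[G2] D. Gajic, *Charged scalar fields on Reissner–Nordström spacetimes II: late-time tails and instabilities*, arXiv:2603.28861.

[H] P. Hintz, *Mode stability for the Klein–Gordon equation on subextremal Kerr–de Sitter spacetimes*, arXiv:2608.25868.

[PV] O. Petersen, A. Vasy, *Dual modes in Kerr spacetimes and the Whiting transform: mode stability revisited*, arXiv:2608.26034.

[SR] Y. Shlapentokh-Rothman, *Quantitative mode stability for the wave equation on the Kerr spacetime*, Ann. Henri Poincaré 16 (2015).

[T] R. Teixeira da Costa, *Mode stability for the Teukolsky equation on extremal and subextremal Kerr spacetimes*, Comm. Math. Phys. 378 (2020).

[V] M. Van de Moortel, *Decay of weakly charged solutions for the spherically symmetric Maxwell-Charged-Scalar-Field equations on a Reissner–Nordström exterior space-time*, arXiv:1804.04297.

[W] B. Whiting, *Mode stability of the Kerr black hole*, J. Math. Phys. 30 (1989).
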